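\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{known}{Theorem (German)}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\St}{\operatorname{St}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cF}[1]{(\mathrm F_{#1})}
\newcommand{\cE}[1]{(\mathrm E_{#1})}
\newcommand{\cD}[1]{(\mathrm D_{#1})}
\newcommand{\cL}{\mathcal L}

\title{Klein polyhedra and positive norm minima:\\
one family of determinants, or two sails}
\author{Claude}
\date{Autonomous unpublished manuscript}

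\begin{document}
\maketitle

\begin{abstract}
German proved that an irrational lattice in $\R^n$ has positive norm minimum if and only if the facets of all its sails have bounded determinants, and if and only if both the facets and the edge stars of one sail do. We weaken both criteria. For $n\ge3$ it is enough that the edge stars of one sail have bounded determinants and that its facets have boundedly many vertices. This is false for $n=2$. If the dual lattice is irrational, which is a necessary condition, then the facets of two adjacent sails are enough, and so are their edge stars. Under an explicit genericity condition, for $n\ge3$, any two of the $2^n$ families of determinants are enough. We also show that bounded edge stars of a sail are equivalent to bounded facets of the corresponding sail of the dual lattice.
\end{abstract}

\section{Introduction}

Let $\La\subset\R^n$, $n\ge2$, be a lattice of covolume $1$, with dual lattice $\La^*$. Put
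\[
\ph(x)=x_1\cdots x_n,\qquad N(\La)=\inf_{x\in\La\setminus\{0\}}|\ph(x)|.
\]
A lattice is \emph{irrational} if none of its nonzero points has a zero coordinate. For $\sigma\in\{\pm1\}^n$ let $O_\sigma=\{x:\sigma_ix_i\ge0\text{ for all }i\}$. The \emph{Klein polyhedron} $K_\sigma$ is the convex hull of the nonzero points of $\La$ in $O_\sigma$. Its boundary is a \emph{sail}.

Let $\La$ be irrational. If a facet $F$ has vertices $v_1,\dots,v_m$, and if $r_1,\dots,r_l$ are the primitive lattice vectors along the edges leaving a vertex $v$, one sets
\[
\det F=\sum_{i_1<\dots<i_n}|\det(v_{i_1},\dots,v_{i_n})|,\qquad
\det\St_v=\sum_{i_1<\dots<i_n}|\det(r_{i_1},\dots,r_{i_n})|.
\]
A noncompact facet has $\det F=\infty$. For $n=2$ these numbers are partial quotients of continued fractions. Consider the conditions
\begin{itemize}
\item[$\cF\sigma$] $\sup\det F<\infty$ over the facets $F$ of $K_\sigma$;
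\item[$\cE\sigma$] $\sup\det\St_v<\infty$ over the vertices $v$ of $K_\sigma$.
\end{itemize}
Since $K_{-\sigma}=-K_\sigma$, we identify the conditions for $\sigma$ and $-\sigma$. This leaves $2^n$ conditions.

\subsection*{Previously known results}

\begin{known}
For an irrational lattice $\La$, each of the following is equivalent to $N(\La)>0$:
\begin{enumerate}
\item[\textup{(G1)}] $\cF\sigma$ holds for all $\sigma$;
\item[\textup{(G2)}] $\cE\sigma$ holds for all $\sigma$;
\item[\textup{(G3)}] $\cF\sigma$ and $\cE\sigma$ hold for one and the same $\sigma$.
\end{enumerate}
\end{known}

Criterion (G1) is from \cite{G05}, and (G3) is the main theorem of \cite{G07}. The statement including (G2) is in \cite[\S4.1]{G18}. To my knowledge these are the best criteria of this kind so far; (G3) is the one quoted in the recent paper \cite{AA}. On the quantitative side, Bigushev and German \cite{BG} proved $\det\St_v\gg|\ph(v)|^{-1/2}$ for $n=3$.

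It is also known that $N(\La)>0$ if and only if $N(\La^*)>0$, and that $\La^*$ is irrational exactly when all facets of all sails are compact \cite{G05,G07}. So irrationality of $\La^*$, which appears below, is necessary for $N(\La)>0$ and is already part of (G1).

\subsection*{New results}

The first theorem removes one of the two families of determinants from (G3). Only a combinatorial condition is left in its place.

\begin{theorem}\label{t:one}
Let $n\ge3$, let $\La$ be irrational, and fix $\sigma$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $N(\La)>0$.
\item[\textup{(ii)}] $\cE\sigma$ holds, and the facets of $K_\sigma$ have boundedly many vertices.
\item[\textup{(iii)}] $\La^*$ is irrational, $\cF\sigma$ holds, and the vertices of $K_\sigma$ have boundedly many edges.
\end{enumerate}
Under \textup{(ii)} or \textup{(iii)}, $N(\La)$ has a positive lower bound depending only on $n$ and the two assumed bounds. Moreover, $\cE\sigma$ alone implies that the edges of $K_\sigma$ have bounded integer lengths.
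\end{theorem}

The second theorem reduces the $2^{n-1}$ sails of (G1) and (G2) to two, and allows different sails in (G3). Write $[n]=\{1,\dots,n\}$, and let $\pi_R$ be the projection to the coordinates in $R\subset[n]$. A subspace is \emph{rational} if it is spanned by vectors of $\La$. For $\emptyset\ne P\subsetneq[n]$, call $\La$ \emph{$P$-generic} if
\[
\dim\pi_R(W)>\frac{|R|}{n}\dim W\qquad\text{for }R=P\text{ and }R=[n]\setminus P
\]
and every rational $W$ with $0<\dim W<n$. Call $\La$ \emph{generic} if it is $P$-generic for all such $P$. This holds, for example, if no rational subspace has a zero Pl\"ucker coordinate. It also holds for lattices coming from totally real fields without intermediate subfields (Section~\ref{s:end}).

\begin{theorem}\label{t:two}
Let $\La$ and $\La^*$ be irrational. Let $\sigma,\tau\in\{\pm1\}^n$ and $P=\{i:\sigma_i\ne\tau_i\}$.
\begin{enumerate}
\item[\textup{(a)}] If $|P|\ne n/2$, then $N(\La)>0$ if and only if $\cF\sigma$ and $\cE\tau$ hold. For odd $n$ this covers all $\sigma,\tau$.
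\item[\textup{(b)}] Suppose that $|P|=1$, that is, the orthants are adjacent. More generally, suppose that $0<|P|<n$ and $\La$ is $P$-generic. Then
\[
N(\La)>0\iff \cF\sigma\text{ and }\cF\tau\iff\cE\sigma\text{ and }\cE\tau .
\]
\item[\textup{(c)}] If $n\ge3$ and $\La$ is generic, then any two of the $2^n$ conditions imply $N(\La)>0$, and hence all the other conditions.
\end{enumerate}
\end{theorem}

Theorems \ref{t:one} and \ref{t:two}(c) fail for $n=2$. There the integer lengths and the integer angles of a sail can be prescribed independently, and they exchange roles on the adjacent sail.

Both theorems rest on a description of each single condition.

\begin{definition}
A lattice $\Ga$, of any covolume, satisfies $\cD\sigma$ with constant $C$ if for every nonzero $w\in\Ga$ there is a nonzero $v\in\Ga\cap O_\sigma$ with $|v_i|\le C|w_i|$ for all $i$.
\end{definition}

\begin{theorem}\label{t:dual}
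Let $\La$ be irrational. Then $\cF\sigma$ holds if and only if $\La$ satisfies $\cD\sigma$, and $\cE\sigma$ holds if and only if $\La^*$ satisfies $\cD\sigma$. In particular, if $\La^*$ is also irrational, then $\cE\sigma$ for $\La$ is equivalent to $\cF\sigma$ for $\La^*$.
\end{theorem}

The main new tool is Lemma~\ref{l:blocks}. It says that when lattices satisfying $\cD\sigma$ degenerate, the span of their short vectors tends to a subspace spanned by vectors of $O_\sigma$ with disjoint supports. Such subspaces are so special that a little more information rules them out.

\section{Preliminaries}

We write $\|x\|$ for the sup norm, $|x|=(|x_1|,\dots,|x_n|)$, $x^{-1}=(x_1^{-1},\dots,x_n^{-1})$ and $\one=(1,\dots,1)$. Inequalities between vectors, strict or not, are meant in every coordinate. The group of all positive diagonal matrices is denoted by $A$. Its action preserves $\cD\sigma$ and the constant $C$.

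\paragraph{Successive minima.}
For a lattice $\Ga$ let $\la_1\le\dots\le\la_n$ be its successive minima in the sup norm. Choose independent $b_1,\dots,b_n\in\Ga$ with $\|b_k\|=\la_k$, and let $V_k=V_k(\Ga)$ be the span of $b_1,\dots,b_k$. Vectors of $\Ga\setminus V_{k-1}$ have norm at least $\la_k$. The theorems of Minkowski and Mahler \cite[Ch.~VIII]{Ca} give
\begin{equation}\label{e:MM}
\frac{\det\Ga}{n!}\le\la_1\cdots\la_n\le\det\Ga,\qquad
\la_k(\Ga)\,\la_{n+1-k}(\Ga^*)\asymp_n1 .
\end{equation}
For a lattice of lower rank the product of the minima is likewise comparable to the covolume. Also
\begin{equation}\label{e:N}
N(\La)=\inf_{a\in A}\frac{\la_1(a\La)^n}{\det a},
\end{equation}
so $N(\La)>0$ if and only if $\la_n/\la_1$ is bounded on $A\La$.

\paragraph{Determinants.}
A determinant is at most the product of the $\ell^1$ norms of its columns. Hence
\begin{equation}\label{e:had}
\ph(u)\,|\det(y_1,\dots,y_n)|\le\prod_{i=1}^n\ip u{|y_i|}\qquad(u\ge0).
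\end{equation}
If $g\in\La^*$ is primitive and $y_1,\dots,y_{n-1}\in\La\cap g^\perp$ are independent, then $\det(\,\cdot\,,y_1,\dots,y_{n-1})$ is a nonzero integer multiple of $g$. Hence
\begin{equation}\label{e:prim}
|\ip gx|\le|\det(x,y_1,\dots,y_{n-1})|\qquad(x\in\R^n).
\end{equation}
By Cramer's rule, a subset of $\La$ that spans $\R^n$ and has all its $n\times n$ determinants in $[-D,D]$ has at most $(2D+1)^n$ elements.

\paragraph{Klein polyhedra.}
When only one orthant is involved we reflect coordinates so that it is the positive orthant $O$, and we write $K$, $\cF+$, $\cE+$, $\cD+$. For irrational $\La$, the intersection of $K$ with any polytope is a polytope \cite{Mo}. We use the following standard consequences; compare \cite{G07}.

The recession cone of $K$ is $O$, and the vertices are lattice points. Every edge is bounded, since an unbounded edge would have a lattice direction on $\partial O$. Hence every face is the convex hull of its vertices. A facet $F$ lies in a hyperplane $\ip{u_F}x=1$, where
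\[
u_F=g_F/h_F\ge0,\qquad g_F\in\La^*\text{ is primitive},\qquad h_F\in\Z_{>0}.
\]
By \eqref{e:prim}, $h_F\le\det F$. A \emph{ridge} is a face of dimension $n-2$. Finally, if $v$ is a vertex, then
\begin{equation}\label{e:empty}
\text{no nonzero }y\in\La\text{ has }|y|<v,\qquad\text{and}\qquad\ph(v)\le1 .
\end{equation}
Indeed, such a $y$ would give $v\pm y\in K$. The second claim follows by Minkowski's theorem.

\section{From determinants to the condition $\cD\sigma$}

In this section $\La$ is irrational and implied constants depend only on $n$. The first two lemmas are tools, and I do not claim them as new. The first is an explicit form of a result of \cite{G05}.

\begin{lemma}\label{l:facet}
If all facets of $K$ have determinant at most $D$, then $\ph(u_F)\gg D^{-3n}$ for every facet $F$.
\end{lemma}

\begin{proof}
For a ridge $G\subset F$, let $q_G\in\La^*$ be the primitive vector that vanishes on $G$ and is nonnegative on $F$. The $q_G$ generate the cone dual to $\R_{\ge0}F$, and they span $\R^n$.

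Let $F'$ be the other facet containing $G$. The nonzero vector $h_Fh_{F'}(u_{F'}-u_F)\in\La^*$ vanishes on $G$ and is nonnegative on $F$, so it is a positive integer multiple of $q_G$. Since $u_{F'}\ge0$, we get $q_G\ge-D^2u_F$.

By \eqref{e:prim}, $\ip{q_G}x\le D$ at each vertex $x$ of $F$. Therefore $Du_F-q_G=\sum_Hc_Hq_H$ with $c_H\ge0$, where $H$ runs over the ridges in $F$. Let $z$ be the sum of $n$ independent vertices of $F$. Then $\ip{q_H}z\ge1$ for each $H$, so evaluation at $z$ gives $\sum c_H\le nD$. Thus $Du_F-q_G\ge-nD^3u_F$.

Together these bounds give $|q_G|\le(n+1)D^3u_F$. The lemma follows because $n$ independent vectors $q_G$ have determinant at least $1$ in absolute value.
\end{proof}

For $n=3$ the second bound of the next lemma is that of \cite{BG}. The proof combines Hensley's approximation argument \cite{He} with a choice of simplicial cone from \cite{G07}. The paper \cite{AE}, which I know only by its title, may overlap with this lemma.

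\begin{lemma}\label{l:vertex}
For every vertex $v$ of $K$ and every facet $F\ni v$,
\[
h_F\ll\det\St_v,\qquad\ph(v)\gg(\det\St_v)^{1-n}.
\]
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_l$ be the primitive edge vectors at $v$. The cone $T$ that they generate is pointed and contains $O$, so $v$ lies in its interior. Let $\alpha$ be the maximum of $\sum a_i$ over all representations $v=\sum a_ir_i$ with $a_i\ge0$. These representations form a polytope. At a vertex of it at most $n$ of the $a_i$ are nonzero, so after renumbering the maximum is attained by some $v=\sum_{i\le n}a_ir_i$.

\emph{Step 1: $\alpha\ll1$.} Put $x_i=v+r_i\in K\cap\La$ and $\beta_i=a_i/(\alpha+1)$. Then $v=\sum_{i\le n}\beta_ix_i$. Suppose that $\alpha\to\infty$ along some sequence of lattices and vertices. We may assume $\beta_i\to\gamma_i$, and then $\sum\gamma_i=1$.

By Dirichlet's theorem there are integers $q\ge1$ and $k_i$ with $|q\gamma_i-k_i|<\min(\gamma_i,1/n)$ whenever $\gamma_i>0$. Put $k_i=0$ when $\gamma_i=0$. Then $k_i\ge0$, $\sum k_i=q$, and $k_i<(q+1)\gamma_i$ whenever $\gamma_i>0$. Far along the sequence,
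\[
y=(q+1)v-\sum k_ix_i=\sum\big((q+1)\beta_i-k_i\big)x_i
\]
is therefore a nonzero lattice point of $O$. So $v=(y+\sum k_ix_i)/(q+1)$ is a convex combination of points of $K$ that are not all equal to $v$. This is impossible for a vertex.

\emph{Step 2: the bound for $h_F$.} Apply \eqref{e:prim} to $g_F$, the point $v=\sum a_ir_i$, and $n-1$ independent edge vectors of $F$ at $v$. This gives $h_F\le\alpha\det\St_v$.

\emph{Step 3: the bound for $\ph(v)$.} We estimate in two ways the volume of
\[
\Sigma=\{u:\ \ip u{r_i}\ge0\text{ for all }i,\ \ \ip uv\le1\}.
\]
By linear programming duality there is $u_0$ with $\ip{u_0}v=\alpha$ and $\ip{u_0}{r_i}\ge1$ for all $i$. If $u\ge0$ and $\ip uv\le1$, then $\ip u{r_i}\ge-1$, because $r_i\ge-v$. So $(u_0+u)/(\alpha+1)\in\Sigma$ for all such $u$. Hence $\operatorname{vol}\Sigma\gg1/\ph(v)$.

Next let $c=r_1+\dots+r_l$, and take the largest $\mu>0$ with $v-\mu c\in T$. Then $v-\mu c$ is a nonnegative combination of $n-1$ independent edge vectors $s_1,\dots,s_{n-1}$ of one facet of $T$. Let $s_n$ be the sum of all the other $r_i$. Then $d=|\det(s_1,\dots,s_n)|$ satisfies $1\le d\le\det\St_v$, and $v=\sum c_is_i$ with all $c_i\ge\mu>0$. By Cramer's rule $c_i\ge1/d$. Every $u\in\Sigma$ has $\ip u{s_i}\ge0$, so
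\[
\operatorname{vol}\Sigma\le\frac1{n!\,d\,c_1\cdots c_n}\le d^{\,n-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:F}
$\cF+$ holds if and only if $\La$ satisfies $\cD+$. If all facet determinants are at most $D$, one can take $C\ll D^{3n}$, and take $v$ in $\cD+$ to be a vertex.
\end{proposition}

\begin{proof}
Assume $\cF+$ and let $w\in\La\setminus\{0\}$. The minimum $M$ of $\ip{|w|^{-1}}x$ on $K$ is attained at a vertex $v$, and $v\le M|w|$. The vector $\xi=|w|^{-1}/M$ lies in the normal cone at $v$, and $\ip\xi v=1$. So it is a convex combination of at most $n$ vectors $u_F$ with $F\ni v$. One of these has $u_F\le n\xi$, and so $\ip{u_F}{|w|}\le n^2/M$. Complete $w$ to a basis of $\R^n$ by $n-1$ vertices of $F$. Then \eqref{e:had} gives $\ph(u_F)\le n^2/M$, and $M\ll D^{3n}$ by Lemma~\ref{l:facet}.

Conversely, assume $\cD+$ and let $F$ be a facet. Suppose $\ph(u_F)<(nC)^{-n}$, and choose $s>u_F$ with $\ph(s)=(nC)^{-n}$. Minkowski's theorem gives a nonzero $w\in\La$ with $|w|\le(nCs)^{-1}$. Then $\cD+$ gives $v\in K$ with $v\le(ns)^{-1}$, so $\ip{u_F}v<1$, a contradiction. Thus $\ph(u_F)\ge(nC)^{-n}$. In particular $F$ is compact. By \eqref{e:had}, any $n$ of its vertices have determinant at most $(nC)^n$ in absolute value. This bounds the number of vertices, and then $\det F$.
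\end{proof}

We obtain (G3) with an explicit bound.

\begin{corollary}\label{c:G3}
If all facets and edge stars of $K$ have determinant at most $D$, then $N(\La)\gg D^{-3n^2-n+1}$.
\end{corollary}

\begin{proof}
For $w\in\La\setminus\{0\}$ there is a vertex $v$ with $\ph(v)\ll D^{3n^2}|\ph(w)|$. Apply Lemma~\ref{l:vertex}.
\end{proof}

\begin{proposition}\label{p:E}
If all edge stars of $K$ have determinant at most $D$, then $\La^*$ satisfies $\cD+$ with $C\ll D^n$.
\end{proposition}

\begin{proof}
Let $u\in\La^*\setminus\{0\}$ and take any vector $t>|u|$. Let $\theta>0$ be least such that $x=\theta t^{-1}\in K$. Then $x$ lies on a facet $F$, and $\ip{g_F}x=h_F$ gives $0\le g_F\le h_Ft/\theta$.

The point $x$ is a convex combination of at most $n$ vertices of $F$, so some vertex has $v\le nx$. Rescale by $A$ so that $v$ becomes $\one$. The rescaled lattice has $\la_1\ge1$ by \eqref{e:empty}, and hence $\la_n\le1/\ph(v)$ by \eqref{e:MM}. So $\La$ contains $n$ independent vectors $y$ with $|y|\le v/\ph(v)$. One of them satisfies
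\[
1\le|\ip uy|\le\ip tv/\ph(v)\le n^2\theta/\ph(v).
\]
By Lemma~\ref{l:vertex} we get $0\le g_F\le Ct$ with $C\ll D^n$. Now let $t\to|u|$ and use that $\La^*$ is discrete.
\end{proof}

\section{Limit subspaces}

Let $\cL$ be an $A$-invariant set of lattices and $\cL^*$ the set of their duals. For $0<k<n$, a $k$-dimensional subspace $W$ is a \emph{limit subspace} of $\cL$ if there are $\Ga_j\in\cL$ with
\[
\la_{k+1}(\Ga_j)/\la_k(\Ga_j)\to\infty,\qquad V_k(\Ga_j)\to W .
\]
By compactness of the Grassmannian, such a $W$ exists whenever $\la_{k+1}/\la_k$ is unbounded on $\cL$. In particular, $A\La$ has a limit subspace if $N(\La)=0$. (Subspaces attached to gaps between successive minima are a standard device; see \cite{SS}.) In arguments with sequences we pass to subsequences freely, and implied constants do not depend on $j$.

\begin{lemma}\label{l:limit}
Let $W$ be a $k$-dimensional limit subspace of $\cL$.
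\begin{enumerate}
\item[\textup{(a)}] $W^\perp$ is a limit subspace of $\cL^*$.
\item[\textup{(b)}] If all lattices in $\cL$ are irrational, then $\cL$ has a $k$-dimensional limit subspace that lies in no coordinate hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{e:MM}, $\la_{n-k+1}(\Ga_j^*)/\la_{n-k}(\Ga_j^*)\to\infty$ and $\la_k(\Ga_j)\la_{n-k}(\Ga_j^*)\to0$. Inner products between $\Ga_j$ and $\Ga_j^*$ are integers, so $V_{n-k}(\Ga_j^*)=V_k(\Ga_j)^\perp$ for large $j$.

(b) For $\Ga=\Ga_j$, let $m_i\in(0,\la_k]$ be the largest absolute value of the $i$th coordinates of $b_1,\dots,b_k$. Put $a=\operatorname{diag}(1/m_i)$. Then $\|ab_r\|\le1$ for $r\le k$, while $\|ay\|\ge\la_{k+1}/\la_k$ for $y\in\Ga\setminus V_k$. So $\la_{k+1}(a\Ga)/\la_k(a\Ga)\to\infty$, and $V_k(a\Ga)=aV_k(\Ga)$ for large $j$. For each $i$ this space contains a vector $x$ with $\|x\|=|x_i|=1$. The same is then true of its limit.
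\end{proof}

\begin{lemma}\label{l:blocks}
Suppose all lattices in $\cL$ satisfy $\cD\sigma$ with the same constant $C$. Then every limit subspace $W$ of $\cL$ has a basis of vectors that lie in $O_\sigma$ and have pairwise disjoint supports.
\end{lemma}

\begin{proof}
Assume $O_\sigma=O$ and put $k=\dim W$. Call $\ell\in W\setminus\{0\}$ \emph{elementary} if every vector of $W$ that vanishes on $Z=\{i:\ell_i=0\}$ is a multiple of $\ell$. The main claim is that every elementary vector lies in $O\cup-O$. Suppose that $\ell$ is elementary and has coordinates of both signs.

\emph{Step 1: coordinates adapted to the flag.} We may assume $V_r(\Ga_j)\to W_r$ for all $r\le k$. Then $W_1\subset\dots\subset W_k=W$. Let $r_0$ be least with $\ell\in W_{r_0}$. On $W_r$ the forms $x_i$, $i\in Z$, have common kernel $W_r\cap\R\ell$. So their rank is $r$ for $r<r_0$, and $r-1$ for $r\ge r_0$. We can therefore choose indices $i_r\in Z$, $r\ne r_0$, one after another, so that for every $r\le k$ the forms indexed by
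\[
I_r=\{i_s:s\le r,\ s\ne r_0\}
\]
are independent on $W_r$. Their common kernel on $W_r$ is then $W_r\cap\R\ell$, which meets $O$ only in $0$. By compactness there is $\delta>0$ such that, for all large $j$ and all $r\le k$,
\begin{equation}\label{e:delta}
\max_{i\in I_r}x_i\ge\delta\|x\|\qquad\text{for all }x\in V_r(\Ga_j)\cap O .
\end{equation}
Here an empty maximum is $0$. Finally choose $i_{r_0}\notin Z$. The forms $x_{i_1},\dots,x_{i_k}$ are independent on $W$. So $\|x\|\ll\max_r|x_{i_r}|$ on $V_k(\Ga_j)$ for large $j$.

\emph{Step 2: a vector violating $\cD+$.} Put $\varepsilon=\delta/(2C)$. The determinant of the $k$ forms on $b_1,\dots,b_k$ is at most $k!\,\la_1\cdots\la_k$ in absolute value. Minkowski's linear forms theorem gives a nonzero $w\in\Z b_1+\dots+\Z b_k$ with
\[
|w_{i_r}|\le\varepsilon\la_r\quad(r\ne r_0),\qquad|w_{i_{r_0}}|\le k!\,\varepsilon^{1-k}\la_{r_0}.
\]
In particular $\|w\|\ll\la_k$. By $\cD+$ there is a nonzero $v\in\Ga_j$ with $0\le v\le C|w|$. For large $j$ we have $\|v\|<\la_{k+1}$, so $v\in V_k(\Ga_j)$. Let $r$ be least with $v\in V_r(\Ga_j)$. Then $\|v\|\ge\la_r$, and \eqref{e:delta} gives
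\[
\delta\la_r\le\max_{i\in I_r}v_i\le C\varepsilon\la_r=\delta\la_r/2 .
\]
This contradiction proves the claim.

\emph{Step 3: disjoint supports.} Choose $I\subset[n]$ such that $\pi_I:W\to\R^I$ is an isomorphism. Let $f^{(i)}\in W$, $i\in I$, be the preimages of the standard basis vectors. Each is elementary and has a coordinate equal to $1$, so it lies in $O$. Suppose that $i\ne i'$ and that $f^{(i)}_m$ and $f^{(i')}_m$ are both positive. Then
\[
f^{(i')}_mf^{(i)}-f^{(i)}_mf^{(i')}
\]
spans the subspace of $W$ on which $x_m$ and all $x_s$, $s\in I\setminus\{i,i'\}$, vanish. So it is elementary. Its coordinates $i$ and $i'$ have opposite signs, which contradicts the claim.
\end{proof}

The next corollary is where $n\ge3$ enters Theorem~\ref{t:one}.

\begin{corollary}\label{c:gap}
Let $n\ge3$, let $\Ga$ satisfy $\cD\sigma$ with constant $C$, and let $\Ga^*$ be irrational. Then $\la_n(\Ga)\ll_{n,C}\la_{n-1}(\Ga)$. Consequently, if $t>0$ and the box $\{|x|\le t\}$ contains $n-1$ independent vectors of $\Ga$, then $\ph(t)\gg_{n,C}\det\Ga$.
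\end{corollary}

\begin{proof}
Let $\cL$ be the set of all such $\Ga$. If $\la_n/\la_{n-1}$ is unbounded on $\cL$, then $\cL^*$ has a limit line by Lemma~\ref{l:limit}(a). By Lemma~\ref{l:limit}(b) it has a limit line $\R u$ with all $u_i\ne0$. Then $u^\perp$ is a limit subspace of $\cL$, so it has a basis of $n-1$ vectors with disjoint supports. Every nonzero vector of $u^\perp$ has at least two nonzero coordinates. Hence $2(n-1)\le n$, which is false.

For the last statement, rescale so that $t$ becomes $\one$. The new lattice has $\la_{n-1}\le1$, and hence $\la_n\ll1$. By \eqref{e:MM} its covolume $\det\Ga/\ph(t)$ is $\ll1$.
\end{proof}

\section{Proof of Theorem \ref{t:one}}

Condition (i) implies (ii) and (iii) by German's theorem, the remark after \eqref{e:prim}, and $N(\La^*)>0$. Below, implied constants depend only on $n$ and the assumed bounds.

\paragraph{(ii) implies (i).}
At first assume only $\cE+$. By Lemma~\ref{l:vertex}, $h_F\ll1$ for all facets and $\ph(v)\gg1$ for all vertices. By Proposition~\ref{p:E} and the irrationality of $\La$, Corollary~\ref{c:gap} applies to $\Ga=\La^*$.

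Let $[v,v']$ be an edge of $K$. The normals $g_F$ of the facets containing it span a space of dimension $n-1$. Since $\ip{g_F}{v+v'}=2h_F$, they satisfy $0\le g_F\ll(v+v')^{-1}$. Corollary~\ref{c:gap} gives $\ph(v+v')\ll1$. Hence
\[
\prod_{i=1}^n\Big(1+\frac{v_i'}{v_i}\Big)=\frac{\ph(v+v')}{\ph(v)}\ll1 .
\]
Thus $v'\ll v$ for any two adjacent vertices. If the edge has integer length $L$, then $(v'-v)/L\in\La$, and \eqref{e:empty} gives $L\ll1$. This proves the last assertion of the theorem.

Now suppose also that the facets have boundedly many vertices. Each facet $F$ is then a polytope, and any two of its vertices are joined by a path of boundedly many edges. Fix a vertex $v$ of $F$. Every vertex $v'$ of $F$ satisfies $v'\ll v$, so $\det F\ll\ph(v)\le1$. Corollary~\ref{c:G3} gives $N(\La)\gg1$.

\paragraph{(iii) implies (i).}
By Lemma~\ref{l:facet}, $\ph(u_F)\gg1$ for all facets. By Proposition~\ref{p:F} and the irrationality of $\La^*$, Corollary~\ref{c:gap} applies to $\Ga=\La$.

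Let $F$ and $F'$ share a ridge. The ridge has $n-1$ linearly independent vertices $x$, and they satisfy $0\le x\le2(u_F+u_{F'})^{-1}$. So $\ph(u_F+u_{F'})\ll1$, and as above $u_{F'}\ll u_F$.

A vertex $v$ has boundedly many edges, so it lies on boundedly many facets. Any two of these are connected by a chain of facets through $v$ in which consecutive members share a ridge. Fix one of them, $F_0$. Then $u_F\gg u_{F_0}$ for all $F\ni v$. For each primitive edge vector $r$ at $v$, both $v$ and $v+r$ lie on such a facet. Hence $|r|\ll u_{F_0}^{-1}$, and $\det\St_v\ll1/\ph(u_{F_0})\ll1$. Corollary~\ref{c:G3} gives $N(\La)\gg1$. \qed

\section{Proof of Theorem \ref{t:two}}

If $N(\La)>0$, all the conditions hold by German's theorem. We prove the converse statements. By Propositions \ref{p:F} and \ref{p:E}, $\cF\sigma$ gives $\cD\sigma$ for $\La$, and $\cE\sigma$ gives $\cD\sigma$ for $\La^*$. Put $p=|P|$.

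\subsection{Part (a)}\label{s:a}

Assume $\cF\sigma$, $\cE\tau$ and $N(\La)=0$, for the moment with any $p$. Let $W$ be a limit subspace of $A\La$, of dimension $k$. By Lemmas \ref{l:limit}(a) and \ref{l:blocks}, $W$ has a basis in $O_\sigma$ with disjoint supports, and $W^\perp$ has such a basis in $O_\tau$.

Let $i\ne i'$ lie in the support of a basis vector $f$ of $W$. Then $y=f_{i'}e_i-f_ie_{i'}$ lies in $W^\perp$, while the standard vectors $e_i,e_{i'}$ do not. So $y$ is a multiple of a basis vector of $W^\perp$, and $y\in\pm O_\tau$. This says that $\sigma_i\sigma_{i'}=-\tau_i\tau_{i'}$, so exactly one of $i,i'$ lies in $P$. Therefore each support contains at most one element of $P$ and at most one element of $[n]\setminus P$.

By Lemma~\ref{l:limit}(b) there is a limit subspace of the same dimension $k$ for which the supports cover $[n]$. Hence $k\ge\max(p,n-p)$. The same argument for $\La^*$ gives $n-k\ge\max(p,n-p)$. So $p=k=n/2$. This proves (a).

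\subsection{A height function}

Let $\R^n_0=\{t\in\R^n:\sum t_i=0\}$. For $t\in\R^n_0$ put $a_t=\operatorname{diag}(e^{t_i})$ and $t_I=\sum_{i\in I}t_i$. Let $U$ be a rational subspace of dimension $k$, $0<k<n$, and let $w_I$, $|I|=k$, be the Pl\"ucker coordinates of a basis of $U\cap\La$. Define
\[
f_U(t)=-\frac1{k(n-k)}\max_{I:\,w_I\ne0}\big(t_I+\log|w_I|\big),\qquad
\Phi(t)=\max_Uf_U(t),
\]
where $U$ runs over the rational subspaces of all these dimensions. The weights $k(n-k)$ are borrowed from the height functions of \cite{EMM,BQ}. Each $f_U$ is concave and piecewise affine. The exterior powers of $\La$ are discrete, so $\Phi$ is locally the maximum of finitely many $f_U$.

Call $U$ \emph{maximal at $t$} if $f_U(t)=\Phi(t)$. Call $I$ \emph{active} for $U$ at $t$ if it attains the maximum in the definition of $f_U(t)$. Say that a subspace $W$ \emph{splits along} $R\subset[n]$ if $W=(W\cap\R^R)\oplus(W\cap\R^{[n]\setminus R})$. In that case $|I\cap R|$ is the same for all $I$ that index nonzero Pl\"ucker coordinates of $W$.

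\begin{lemma}\label{l:height}
If $N(\La)=0$, then $\sup\Phi=\infty$. If $\Phi(t^j)\to\infty$ and $U_j$ is maximal at $t^j$, then along a subsequence:
\begin{enumerate}
\item[\textup{(1)}] $k=\dim U_j$ is constant, $a_{t^j}U_j=V_k(a_{t^j}\La)$, and these spaces tend to a limit subspace $W$ of $A\La$;
\item[\textup{(2)}] the collection of sets active for $U_j$ at $t^j$ is constant, and they index nonzero Pl\"ucker coordinates of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:N}. For $\Ga=a_t\La$, let $d_l$ be the least sup norm of a nonzero $y_1\wedge\dots\wedge y_l$ with $y_i\in\Ga$. Then $d_0=d_n=1$ and $d_l\asymp\la_1\cdots\la_l$. We have $d_l\ge e^{-l(n-l)\Phi(t)}$ for all $l$, with equality when $l$ is the dimension $k$ of a maximal subspace. Hence
\[
\frac{\la_{k+1}}{\la_k}\asymp\frac{d_{k+1}d_{k-1}}{d_k^2}\ge e^{2\Phi(t)}.
\]
A sublattice of rank $k$ that is not contained in $V_k$ has covolume $\gg\la_1\cdots\la_{k-1}\la_{k+1}\gg e^{2\Phi(t)}d_k$. So for large $\Phi(t)$, a maximal subspace $U$ of dimension $k$ has $a_tU=V_k$. This gives (1).

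For (2), scale the Pl\"ucker vector of $a_{t^j}U_j$ to have sup norm $1$. Its active coordinates are then $\pm1$, and this persists in the limit.
\end{proof}

\subsection{Part (b)}

First, if $P=\{i\}$ then $\La$ is $P$-generic. Indeed, let $U$ be rational with $0<\dim U<n$. Then $\pi_P(U)\ne0$ because $\La$ is irrational. The space $U^\perp$ contains a nonzero vector of the irrational lattice $\La^*$. So $e_i\notin U$, and $\pi_{[n]\setminus P}$ is injective on $U$.

Second, if $\La$ is $P$-generic then so is $\La^*$. This follows from the identity
\[
\dim\pi_R(U^\perp)=|R|-\dim(U\cap\R^R)=|R|-\dim U+\dim\pi_{[n]\setminus R}(U).
\]
Recall also that $N(\La^*)>0$ implies $N(\La)>0$. It is therefore enough to show that a $P$-generic lattice $\La$ satisfying $\cD\sigma$ and $\cD\tau$ has $N(\La)>0$.

Suppose $N(\La)=0$. A basis with disjoint supports is unique up to order and scaling, since it consists of the vectors of minimal support. By Lemma~\ref{l:blocks}, each vector of such a basis of a limit subspace lies both in $\pm O_\sigma$ and in $\pm O_\tau$. Its support is therefore contained in $P$ or in $[n]\setminus P$. So every limit subspace of $A\La$ splits along $P$.

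Put $\eta=\one_P-\frac pn\one\in\R^n_0$, where $\one_P$ is the indicator vector of $P$. Then $\eta_I=|I\cap P|-p|I|/n$. By Lemma~\ref{l:height} there is $\Phi_0$ with the following property: if $\Phi(t)\ge\Phi_0$ and $U$ is maximal at $t$, then $\eta_I$ is the same for all active $I$. For such $t$ and $U$,
\begin{equation}\label{e:affine}
s\mapsto f_U(t+s\eta)\ \text{ is affine near }s=0 .
\end{equation}

Choose $t^0$ with $\Phi(t^0)\ge\Phi_0$ and put $\psi(s)=\Phi(t^0+s\eta)$. This function is piecewise affine, its breakpoints are locally finite, and its slopes belong to a finite set. By \eqref{e:affine}, near any point where $\psi\ge\Phi_0$ it is a maximum of affine functions, and so it is convex there. After replacing $\eta$ by $-\eta$ if necessary, its right derivative at $0$ is nonnegative. Going from one breakpoint to the next, we see that $\psi\ge\Phi_0$ on $[0,\infty)$ and that its slope never decreases there. Hence $\psi$ is affine on some ray $(s_1,\infty)$.

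Take $U$ maximal at some point of this ray. The set of $s>s_1$ with $f_U(t^0+s\eta)=\psi(s)$ is closed in the ray. It is also open by \eqref{e:affine}, because two affine functions that touch without crossing coincide. So $f_U(t^0+s\eta)\ge\Phi_0$ for all $s>s_1$.

On the other hand, $\max\{|I\cap R|:w_I\ne0\}=\dim\pi_R(U)$ for every $R$. So $P$-genericity says that $\eta_I$ takes both signs on $\{I:w_I\ne0\}$. Thus $f_U(t^0+s\eta)\to-\infty$ as $s\to\pm\infty$, a contradiction. This proves (b).

\subsection{Part (c)}

By (a) and (b), the only remaining case is $\cF\sigma$ and $\cE\tau$ with $p=n/2$. Suppose $N(\La)=0$. By Section~\ref{s:a}, every limit subspace has dimension $n/2$. It also splits along the support $R$ of any of its basis vectors, and $1\le|R|\le2<n$. By Lemma~\ref{l:height} there is $\Phi_0$ such that, whenever $\Phi(t)\ge\Phi_0$:
\begin{enumerate}
\item[(1)] exactly one subspace is maximal at $t$, namely $a_t^{-1}V_{n/2}(a_t\La)$;
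\item[(2)] there is a nonzero $\eta=\one_R-\frac{|R|}n\one$ such that $\eta_I$ is the same for all its active sets $I$.
\end{enumerate}
Let $U$ be maximal at some point where $\Phi\ge\Phi_0$, and put $k=\dim U$. The set $X=\{t\in\R^n_0:f_U(t)\ge\Phi_0\}$ is closed and convex. By (1) the maximal subspace is locally constant on $X$. So it is $U$ on all of $X$.

The set $X$ is bounded. To see this, let $t\in\R^n_0\setminus\{0\}$ and order its coordinates as $t_{i_1}\ge\dots\ge t_{i_n}$. Put $\rho_j=\dim\pi_{\{i_1,\dots,i_j\}}(U)$ and $I=\{i_j:\rho_j>\rho_{j-1}\}$. Then $w_I\ne0$. Partial summation and genericity give
\[
t_I=\sum_{j=1}^{n-1}(t_{i_j}-t_{i_{j+1}})\Big(\rho_j-\frac{jk}n\Big)>0 .
\]
So $X$ contains no ray.

Let $t$ be an extreme point of the nonempty compact convex set on which $f_U$ attains its maximum. By (2), $f_U(t+s\eta)$ is affine in $s$ near $0$, for some $\eta\ne0$. It has a maximum at $s=0$, so it is constant near $0$. This contradicts the choice of $t$. \qed

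\section{Proof of Theorem \ref{t:dual}}

By Propositions \ref{p:F} and \ref{p:E}, it remains to show that $\cD+$ for $\La^*$ implies $\cE+$ for $\La$.

\emph{Step 1.} Let $x\in\La\cap K$. For $u\in\La^*\setminus\{0\}$ take a nonzero $g\in\La^*$ with $0\le g\le C|u|$. Then $1\le\ip gx\le C\ip{|u|}x$. So if we rescale $x$ to $\one$, the dual lattice has $\la_1\ge1/(nC)$. By \eqref{e:MM} there is $C_1=C_1(n,C)$ such that
\begin{equation}\label{e:basis}
\La\text{ contains $n$ independent vectors $y$ with }|y|\le C_1x .
\end{equation}

\emph{Step 2.} Let $v$ be a vertex, $r$ a primitive edge vector at $v$, and $v'=v+r$. Then $v$ and $v'$ are the only lattice points $y$ with $0<y<v+v'$. Indeed, $y$ and $v+v'-y$ lie in $K$ and their midpoint lies on the edge, so both lie on the edge. Thus $y=v+mr$ for an integer $m$ with $m\ge0$ and $1-m\ge0$.

\emph{Step 3: $v'\le C_2v$, with $C_2$ independent of $v$ and $r$.} Suppose not, and take a sequence of pairs $v,v'$ with $\max_iv'_i/v_i\to\infty$. Rescale by $A$ so that $v+v'=\one$, and call the resulting lattices $\Ga_j$. We may assume that $v\to z\in[0,1]^n$, where $z$ has a zero coordinate. By \eqref{e:basis}, $\la_n\le C_1$ and $\det\Ga_j\ll\ph(v)\to0$. So we may assume that, for some $k\ge1$, the minima $\la_1,\dots,\la_k$ tend to $0$, the others stay away from $0$, and $V_k\to W$.

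We claim that $z+W$ meets the open cube $(0,1)^n$. This is clear if $k=n$. Otherwise $W$ is a limit subspace of $A\La$. By Lemmas \ref{l:limit}(a) and \ref{l:blocks}, $W^\perp$ has a basis of nonnegative vectors with disjoint supports. Let $\xi$ be one of them.

The orthogonal projection of $\Ga_j$ to $V_k^\perp$ is a lattice of covolume $\gg\la_{k+1}\cdots\la_n\gg1$. So some $n-k$ of the vectors given by \eqref{e:basis} for $x=v$ have projections that span a parallelepiped of volume $\gg1$. In the limit we obtain vectors $y$ with $|y|\le C_1z$ whose projections span $W^\perp$. One of them has $\ip\xi y\ne0$, and therefore $\ip\xi z>0$. The same argument with $v'$ gives $\ip\xi{\one-z}>0$.

Now define a point whose coordinates equal $\ip\xi z/\ip\xi\one\in(0,1)$ on the support of each $\xi$, and $1/2$ elsewhere. It lies in $z+W$, which proves the claim.

Every point of $V_k$ is within distance $k\la_k\to0$ of $\Ga_j\cap V_k$. By the claim, the number of points of $v+(\Ga_j\cap V_k)$ in $(0,1)^n$ tends to infinity. This contradicts Step~2.

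\emph{Step 4.} We may take $C_2\ge1$, so that every primitive edge vector at $v$ satisfies $|r|\le C_2v$. By \eqref{e:empty} there are at most $(2C_2+1)^n$ of them. Any $n$ of them have determinant at most $n!\,C_2^n\ph(v)\le n!\,C_2^n$ in absolute value. Hence $\cE+$ holds. \qed

\section{Complements}\label{s:end}

\paragraph{The genericity hypothesis.}
If $\gcd(|P|,n)=1$, then $P$-genericity is necessary for $N(\La)>0$. Indeed, equality cannot occur in its definition, so a violation gives $\dim\pi_R(U)<\frac{|R|}n\dim U$. Then $f_U(s\eta)\to\infty$ as $s\to\infty$, where $\eta=\one_R-\frac{|R|}n\one$. Hence $\la_1(a_{s\eta}\La)\to0$, and $N(\La)=0$.

The lattice of a full module in a totally real field of degree $n$ without intermediate subfields is generic. To see this, let $U$ be rational of dimension $k$, $0<k<n$. The function $\rho(R)=\dim\pi_R(U)-k|R|/n$ is submodular and invariant under the Galois action on the $n$ embeddings. Its minimizers are closed under intersection. The least minimizer is Galois invariant, so it is $\emptyset$ or $[n]$, and thus $\min\rho=0$. The minimal nonempty sets with $\rho=0$ are disjoint and form a system of blocks. They are not singletons, since $\rho(\{i\})=1-k/n$. The action is primitive, so the only block is $[n]$. Hence $\rho(R)>0$ for all nonempty proper $R$.

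\paragraph{Dimension three.}
Here a single condition has a simple meaning.

\begin{proposition}
Let $n=3$ and let $\La$ and $\La^*$ be irrational. Then $\cF\sigma$ holds if and only if $|\ph|$ is bounded away from zero on $\La\setminus(O_\sigma\cup-O_\sigma)$.
\end{proposition}

\begin{proof}
Assume $\cF\sigma$, and let $w_j\in\La\cap O_\tau$ be nonzero with $\ph(w_j)\to0$. Rescale so that $w_j$ becomes the vector $\tau$. The covolume tends to infinity, and so does $\la_3$. By Corollary~\ref{c:gap}, $\la_2\to\infty$, while $\la_1\le1$. Thus $\R\tau$ is a limit subspace, and $\tau=\pm\sigma$ by Lemma~\ref{l:blocks}.

Conversely, assume the lower bound on $|\ph|$. We verify $\cD\sigma$. Given $w\ne0$, rescale so that $|w|=\one$, and let $b$ be a shortest nonzero vector of the new lattice $\Ga$. If $b$ or $-b$ lies in $O_\sigma$, we are done. Otherwise $\la_1^3\ge|\ph(b)|\gg\det\Ga$, so $\la_3\ll\la_1\le1$. Every closed axis-parallel cube of side $3\la_3$ meets $\Ga$. So $O_\sigma$ contains a nonzero point of $\Ga$ of norm $\ll1$.
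\end{proof}

\paragraph{What remains open.}
The Oppenheim (Cassels--Swinnerton-Dyer) conjecture says that for $n\ge3$ every lattice with $N(\La)>0$ is algebraic. By Theorem~\ref{t:one}, its reformulation in \cite{G07} can be sharpened. The conjecture is equivalent to the following statement: for $n\ge3$, an irrational lattice is algebraic as soon as one of its sails has bounded edge star determinants and facets with boundedly many vertices. I do not know whether, for $n\ge3$ and irrational $\La$ and $\La^*$, a single condition $\cF\sigma$ or $\cE\sigma$ implies $N(\La)>0$ with no further hypothesis.

\end{document}
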